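\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Generic regularity for the vectorial Bernoulli problem]{Generic absence of two-phase singularities in the vectorial Bernoulli free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
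We prove that the two-phase singular set of the vectorial Bernoulli problem is generically empty when the number $k$ of components is large. For every dimension $d$ and every integer $m\ge0$ there is $k_0$ such that, for $k\ge k_0$ and for a residual set of right-hand sides of class $C^m$, the minimizer is unique and its free boundary has no points of density one. The boundary datum is arbitrary and no sign condition is imposed. As a consequence, the generic free boundary is regular below the critical dimension of the one-phase problem. For $k\le d$, two-phase points can be stable under perturbations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $D\subset\R^d$, $d\ge2$, be a smooth bounded open set, let $\Lambda>0$ and let $g\in H^1(D,\R^k)$. Given a \emph{load} $f\in L^\infty(D,\R^k)$, we consider the functional
\[
J_f(W):=\int_D\big(|\nabla W|^2-2f\cdot W\big)\,dx+\Lambda|\Omega_W|,\qquad \Omega_W:=\{W\ne0\}.
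\]

\begin{definition}[Minimizers]
A \emph{minimizer of $J_f$} is a function $U\in g+H^1_0(D,\R^k)$ which attains
\[
\mathcal E(f):=\min\big\{J_f(W):W\in g+H^1_0(D,\R^k)\big\}.
\]
\end{definition}

For $f=0$ this is the vectorial Bernoulli problem of \cite{CSY,MTV17,MTV20}; see the survey \cite{TV}. For $g=0$ it is the problem of finding the shape with the least total Dirichlet energy under $k$ different loads. In general, if $h$ solves $-\Delta h=f$ with boundary datum $g$, then $h-U$ minimizes $\int_D|\nabla V|^2-\Lambda|\{V=h\}|$ in $H^1_0(D,\R^k)$. This is the capacitary formulation studied by Siclari and Velichkov \cite{SV1} for harmonic $h$. Changing the load thus amounts to changing the obstacle $h$.

The free boundary $\partial\Omega_U\cap D$ splits according to the Lebesgue density of $\Omega_U$:
\begin{align*}
\Reg(\partial\Omega_U)&:=\{y\in\partial\Omega_U\cap D:\ \Omega_U\text{ has density $1/2$ at }y\},\\
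\Sing_2(\partial\Omega_U)&:=\{y\in\partial\Omega_U\cap D:\ \Omega_U\text{ has density $1$ at }y\},
\end{align*}
and $\Sing_1(\partial\Omega_U)$ is the set of the remaining points. Let us recall what is known for $f=0$.\smallskip

\noindent{\it The one-phase free boundary.} The set $\Reg(\partial\Omega_U)$ is a smooth hypersurface and $\Sing_1(\partial\Omega_U)$ has dimension at most $d-d^*$; see \cite{CSY,DT,KL1,KL2,MTV17,MTV20}. Here $d^*$ is the first dimension in which the Alt--Caffarelli functional \cite{AC} has a singular minimizing cone. One has $5\le d^*\le7$ by \cite{DJ,JS}, and $d^*=7$ according to the recent preprint \cite{OAI}.\smallskip

\noindent{\it Two-phase points.} The set $\Sing_2(\partial\Omega_U)$ is the part of the free boundary with no one-phase counterpart. It occurs already in the plane, it contains the cusps and the branching points, and it can have dimension $d-1$. Its blow-ups are linear maps $Ax$ \cite{MTV20} and its strata are rectifiable \cite{DESV}. Siclari and Velichkov characterized the minimizing linear maps through a capacitary problem in \cite{SV1}, and solved that problem in \cite{SV2}: the condition is $\Tr\sqrt{A^TA}\ge\sqrt\Lambda$. Points of density one are also the part of the boundary left open in the regularity theory of Kriventsov and Lin for optimal spectral shapes \cite{KL2}.\smallskip

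\noindent{\it Generic regularity.} Schaeffer \cite{Sch} conjectured that the singularities of the obstacle problem disappear for generic data. This was proved in the plane by Monneau \cite{Mon} and up to dimension four by Figalli, Ros-Oton and Serra \cite{FRS}; see \cite{Kim,Six} for dimensions five and six. For the scalar one-phase Bernoulli problem, Fern\'andez-Real and Yu \cite{FY1,FY2} showed that the bound on the dimension of the singular set improves for generic data. These works rely on ordered families of solutions. Vectorial minimizers cannot be ordered and, to our knowledge, no generic regularity result is available for them.\smallskip

Our main result is that, when there are many components, the whole two-phase singular set disappears for generic loads, in every dimension.

\begin{theorem}\label{theo_main}
For all integers $d\ge2$ and $m\ge0$ there is $k_0=k_0(d,m)$ such that the following holds for every $k\ge k_0$ and all $D$, $\Lambda$ and $g$.
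\begin{enumerate}[\rm(i)]
\item For every compact $K\subset D$, the loads $f$ such that $\Sing_2(\partial\Omega_U)\cap K=\emptyset$ for all minimizers $U$ of $J_f$ form an open and dense subset of $C^m(\overline D,\R^k)$.
\item For a residual set of $f\in C^m(\overline D,\R^k)$, the minimizer $U$ of $J_f$ is unique and
\[
\Sing_2(\partial\Omega_U)=\emptyset.
\]
\end{enumerate}
\end{theorem}

In particular, for $k\ge k_0$ the two-phase singularities of the problem with $f=0$ are removed by loads of arbitrarily small $C^m$ norm. What is left of the free boundary behaves as in the scalar one-phase problem.

\begin{corollary}\label{cor_reg}
Let $f$ and $U$ be as in Theorem \ref{theo_main}\,{\rm(ii)}. If $d<d^*$, then the whole free boundary $\partial\Omega_U\cap D$ is locally a $C^{1,\alpha}$ graph. If $d\ge d^*$, the same holds outside a relatively closed set of Hausdorff dimension at most $d-d^*$.
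\end{corollary}

\subsection{The role of the number of components}
A lower bound on $k$ is necessary. We call $y\in\Sing_2(\partial\Omega_U)$ a \emph{nodal point} if $\{U=0\}$ has measure zero in a neighbourhood of $y$. For these points, which are the simplest ones, we can find the exact threshold.

\begin{theorem}\label{theo_nodal}
Let $m\ge0$, and let $D$, $\Lambda$ and $g$ be arbitrary.
\begin{enumerate}[\rm(i)]
\item If $k\le d$, there is a nonempty open set of $f\in C^m(\overline D,\R^k)$ for which every minimizer has nodal points.
\item If $k>d$, then for a residual set of $f\in C^m(\overline D,\R^k)$ no minimizer has nodal points.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant $k_0$ given by our proof is very large. Theorem \ref{theo_nodal} suggests that $k_0=d+1$ could be enough, but we do not prove this. We also do not know whether $k_0$ can be chosen independent of $m$, or whether it suffices to perturb $g$ and keep $f=0$.
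\end{remark}

\subsection{Strategy of the proof and plan of the paper}
At a two-phase point all the components of $U$ vanish, and one expects $k$ conditions on $d$ unknowns to be non-generic. The difficulty is that the free boundary moves with the load, possibly discontinuously, and this motion could restore the singularity. We never estimate it. Instead, we fix a small compact set of loads, built from test functions at all positions and all scales, and we minimize the energy with respect to both the load and the function. We then show that the optimal function has no two-phase points. The proof combines three facts about the matrix $M$ of the local moments of $U$ against the test functions.
\begin{enumerate}[(a)]
\item If $k$ exceeds the number of test functions in a cube, some direction of $\R^k$ is not used there. Rotating the load towards it gives a sharp lower bound on $(MM^T)^{1/2}$ (Lemma \ref{lemma_second}). An unused direction plays a similar role in low-rank semidefinite programming \cite{BM}.
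\item At a two-phase point, all the components of $U$ satisfy one and the same linear identity, up to an exponentially small error (Proposition \ref{prop_balance}).
\item At infinitely many scales, $M$ controls every linear combination of the components, with constants independent of $k$ (Proposition \ref{prop_doubling}). This adapts the dimension counting of Colding--Minicozzi \cite{CM} and Li \cite{Li}.
\end{enumerate}
By (c), the identity in (b) becomes a relation among the rows of $M$, and this relation contradicts (a).

Section \ref{sec_basic} collects the standard properties of minimizers. Facts (b), (a) and (c) are proved in Sections \ref{sec_balance}, \ref{sec_selection} and \ref{sec_doubling} respectively. Theorem \ref{theo_main} and Corollary \ref{cor_reg} are proved in Section \ref{sec_proof}, and Theorem \ref{theo_nodal} in Section \ref{sec_nodal}.

\section{Basic properties of minimizers}\label{sec_basic}

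Minimizers exist by the direct method. The results of this section are known for $f=0$, and we indicate why a bounded load does not affect them. We write $U_{y,r}(x):=r^{-1}U(y+rx)$. A \emph{blow-up} at a zero $y$ of $U$ is a locally uniform limit of $U_{y,r_j}$ with $r_j\to0$.

\begin{proposition}\label{prop_basic}
Let $U$ be a minimizer of $J_f$.
\begin{enumerate}[\rm(i)]
\item $U$ is locally Lipschitz, with bounds that are uniform when $\|U\|_{H^1}$ and $\|f\|_{L^\infty}$ are bounded. Moreover $-\Delta U=f$ in $\Omega_U$.
\item At a point of $\Sing_2(\partial\Omega_U)$ every blow-up is a nonzero linear map.
\item Let $f_j\to f$ uniformly, let $U_j$ minimize $J_{f_j}$, and let $y_j\in\Sing_2(\partial\Omega_{U_j})$ converge to $y\in D$. Then $y$ is a two-phase point of some minimizer of $J_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We argue as in \cite{DS1}. For $B_r=B_r(x)\subset D$ set
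\[
A_r:=\fint_{B_r}\nabla U,\qquad E_r:=\fint_{B_r}|\nabla U-A_r|^2,\qquad \mu_r:=\frac{|B_r\setminus\Omega_U|}{|B_r|}.
\]
Since $\nabla U=0$ a.e.\ outside $\Omega_U$, we have $\mu_r|A_r|^2\le E_r$. Comparison with the harmonic replacement $H$ gives $\fint_{B_r}|\nabla(U-H)|^2\le2\Lambda\mu_r+Cr^2\|f\|^2_{L^\infty(B_r)}$. Hence, for a dimensional $t\in(0,1)$,
\begin{equation}\label{eq_excess}
E_{tr}\le\tfrac18E_r+C\Lambda\min\{1,E_r/|A_r|^2\}+Cr^2\|f\|^2_{L^\infty(B_r)},\qquad |A_{tr}-A_r|\le CE_r^{1/2}.
\end{equation}
Thus $E$ is bounded along the scales $t^ir$. On any run of consecutive scales with $|A|^2\ge8C\Lambda$ it decays geometrically, so that $A$ varies by a bounded amount. Therefore $A$ is bounded and $U$ is locally Lipschitz. The equation follows from variations supported in $\Omega_U$.

(ii) Consider minimizers in a ball, bounded in $H^1$, whose loads converge uniformly. By (i) a subsequence converges locally uniformly. It converges strongly in $H^1_{loc}$, because
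\[
\int\varphi|\nabla U|^2=\int\Big(\varphi f\cdot U+\frac12|U|^2\Delta\varphi\Big)\qquad\text{for every test function }\varphi.
\]
The usual cut-off comparison (\cite[Section 4]{MTV17}, \cite[Chapter 6]{V}) then shows that the limit is a local minimizer and that the characteristic functions of the sets $\Omega_U$ converge in $L^1_{loc}$. This applies to blow-up sequences, whose loads $rf(y+r\,\cdot)$ tend to zero.

At a zero $y$ of $U$ consider the Weiss energy
\[
\mathcal W(U,y,r):=\int_{B_1}|\nabla U_{y,r}|^2+\Lambda|\Omega_{U_{y,r}}\cap B_1|-\int_{\partial B_1}|U_{y,r}|^2.
\]
When we compare $U_{y,r}$ with the one-homogeneous extension of its trace, as in \cite[Proposition 3.1]{MTV17}, the load contributes $O(r)$. So, with $C$ locally uniform,
\[
\frac{d}{dr}\big(\mathcal W(U,y,r)+Cr\big)\ge\frac1r\int_{\partial B_1}|x\cdot\nabla U_{y,r}-U_{y,r}|^2.
\]
It follows that blow-ups are one-homogeneous global minimizers with zero load, and that $\Omega_U$ has density $\mathcal W(U,y,0^+)/(\Lambda|B_1|)$ at $y$. If the density is one, the zero set of any blow-up is negligible. By minimality the blow-up is harmonic, hence it is a nonzero linear map.

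(iii) A subsequence of $U_j$ converges as above to a minimizer $U_\infty$ of $J_f$ with $U_\infty(y)=0$. The inequality $\mathcal W(U_j,y_j,r)+Cr\ge\Lambda|B_1|$ passes to the limit, so $\Omega_{U_\infty}$ has density one at $y$.
\end{proof}

The zero set of a nonzero linear map lies in a hyperplane. Arguing along subsequences, we deduce from (ii) the only facts about two-phase points that we shall use.

\begin{corollary}\label{cor_flat}
If $y\in\Sing_2(\partial\Omega_U)$, there are unit vectors $\nu_r$ and a constant $c>0$ such that, as $r\to0$,
\[
\{U=0\}\cap B_r(y)\subset\{|(x-y)\cdot\nu_r|\le o(r)\},\qquad \fint_{B_r(y)}U=o(r),\qquad\fint_{B_r(y)}|U|\ge cr.
\]
\end{corollary}

Finally, fix a radial mollifier $\varrho\ge0$ supported in $B_1$ and set $\varrho_r:=r^{-d}\varrho(\cdot/r)$. Let $\Gamma_r\ge0$ be the difference between the fundamental solution of $-\Delta$ and its convolution with $\varrho_r$. It is supported in $B_r$ and $\int\Gamma_r\le r^2$. If $\Delta v$ is bounded in $B_r(x)$, then
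\begin{equation}\label{eq_mean}
v(x)=(\varrho_r*v)(x)-(\Gamma_r*\Delta v)(x).
\end{equation}

\section{A balance formula at two-phase points}\label{sec_balance}

In this section we derive the linear identity satisfied by the components at a two-phase point. We make no regularity assumption on the zero set.

\subsection{Propagation of positivity}
An open set $\Omega$ with $0\notin\Omega$ is \emph{$\kappa$-flat at $0$} if for every $r\le1$ there is a unit vector $\nu_r$ such that each of the two caps $B_r\cap\{\pm x\cdot\nu_r>\kappa r\}$ is either contained in $\Omega$ or disjoint from $\Omega$. The next lemma is a variant of the iteration of De Silva and Savin \cite{DS2}.

\begin{lemma}\label{lemma_pos}
There are dimensional constants $\kappa,C>0$ with the following property. Let $\Omega$ be $\kappa$-flat at $0$, and let $z\in H^1(B_1)$ vanish quasi-everywhere outside $\Omega$ and satisfy
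\[
|\Delta z|\le\kappa^2\ \text{ in }\Omega\cap B_1,\qquad z\ge-\kappa\ \text{ in }B_1,\qquad|\Omega\cap B_1\cap\{z<1\}|\le|B_1|/8.
\]
Then $z\ge-Cr^{3/2}$ in $B_r$ for all $r\le1$. If moreover at each scale one of the caps is disjoint from $\Omega$, then $z(x)\ge0$ at every $x\in B_{1/2}\setminus\{0\}$ with $B_{|x|}(x)\subset\Omega$.
\end{lemma}

\begin{proof}
In a cap of $B_1$ contained in $\Omega$, the nonnegative function $z+\kappa$ is at least $1$ on a set of measure $|B_1|/4$. For small $\kappa$, the Harnack inequality and a Hopf barrier give
\begin{equation}\label{eq_hopf}
z\ge c|x\cdot\nu_1|-C\kappa\qquad\text{in }\Omega\cap B_{1/2}.
\end{equation}
So in $B_{1/2}$ the negative part $z^-$ is supported in a slab of width $C\kappa$. Since $z^-\le\kappa$ and $\Delta z^-\ge-\kappa^2$, the mean value inequality gives $z^-\le C\kappa^2$ in $B_{1/4}$.

Fix $c_1>0$ with $|B_1\cap\{|x_d|\le c_1\}|\le|B_1|/8$, then $t\le1/4$ with $t^{1/2}\le cc_1/2$, and then $\kappa$ with $C\kappa\le t^{3/2}$. The function $t^{-3/2}z(tx)$ satisfies the assumptions of the lemma in $\Omega/t$, and the first claim follows by iteration.

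For the second claim, the same iteration allows us to assume $t/2\le|x|<1/2$. The ball $B_{|x|}(x)$ avoids one of the caps, so $|x\cdot\nu_1|\ge t/2-\kappa$. We conclude by \eqref{eq_hopf}, after decreasing $\kappa$.
\end{proof}

\subsection{The balance formula}
In the next statement it is essential that the error is exponentially small in $\delta$, whereas the derivatives of $\psi$ are only polynomially large.

\begin{proposition}\label{prop_balance}
There are dimensional constants $\delta_0,c,C>0$ such that the following holds for $\delta\le\delta_0$. Let $V:B_4\to\R^k$ be Lipschitz, with $-\Delta V=H$ in $\Omega_V$ and $H$ bounded. Assume that $\Omega_V$ is $\kappa$-flat at $0$, that $\{V=0\}\subset\{|x_d|\le\delta\}$, and that
\[
\lim_{r\to0}\frac1r\fint_{B_r}V=0,\qquad\liminf_{r\to0}\frac1r\fint_{B_r}|V|>0.
\]
Then there are nonnegative functions $\psi\in C_c^\infty(B_{5/4})$ and $\Xi\in L^1(B_{5/4})$ such that
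\[
\operatorname{supp}\psi\subset\{|x_d|\ge2\delta\},\qquad\int\psi=1,\qquad\|\psi\|_{C^j}\le C(d,j)\delta^{-d-j},\qquad\int\Xi\le C,
\]
and, for every $\sigma\in\R^k$,
\begin{equation}\label{eq_balance}
\Big|\int\psi\,\sigma\cdot V+\int\Xi\,\sigma\cdot H\Big|\le Ce^{-c/\delta}\Big(\sup_{B_1}|\sigma\cdot V|+|\sigma|\Big).
\end{equation}
\end{proposition}

\begin{proof}
We attach a thin slab to a ball, so that the zero set meets the boundary only at the far end of the slab. Precisely, let
\[
\mathcal O:=B_{1/2}\cup\big(B_1\cap\{|x_d|<3\delta\}\big),\qquad S_1:=\partial\mathcal O\cap\{|x_d|\ge3\delta\},\qquad S_2:=\partial\mathcal O\setminus S_1\subset\partial B_1.
\]
Let $\omega^x$ and $G(x,\cdot)$ be the harmonic measure and the Green function of $\mathcal O\cap\Omega_V$, set equal to zero when $x\notin\Omega_V$. For $x\in\mathcal O$ we have
\begin{equation}\label{eq_repr}
V(x)=\int_{S_1\cup S_2}V\,d\omega^x+\int G(x,\cdot)H.
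\end{equation}
Define $w_0(x):=\int G(x,\cdot)$, $w_1(x):=\omega^x(S_1)$ and $w_2(x):=\omega^x(S_2)$. These functions belong to $H^1(B_{1/4})$ and vanish outside $\Omega_V$.

\textbf{Step 1. Comparison of $w_0$, $w_1$ and $w_2$.} Clearly $0\le w_0\le1$. Comparison in the two sets $B_{1/2}\cap\{\pm x_d>3\delta\}$ gives $w_1\ge c(|x_d|-3\delta)$ in $B_{1/4}$.

Next, $w_2$ is bounded by the harmonic measure $w$ of $S_2$ in $\mathcal O$. Extended by zero, $w$ is subharmonic in $B_1$, and outside $B_{1/2}$ it is supported in the slab. For a large dimensional $C$, the mean value inequality on balls of radius $C\delta$ gives
\[
\sup_{B_s}w\le\tfrac12\sup_{B_{s+C\delta}}w\qquad\text{for }\tfrac12+C\delta\le s\le1-C\delta.
\]
Hence $w_2\le Ce^{-c/\delta}$ in $B_{1/2}$.

Consequently, for suitable dimensional constants $C_1$ and $c_1$, Lemma \ref{lemma_pos} applies, after rescaling $B_{1/4}$ to $B_1$, to $z:=C_1w_1-c_1(w_0+e^{c/\delta}w_2)$. We obtain
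\begin{equation}\label{eq_w}
w_0+e^{c/\delta}w_2\le C(w_1+r^{3/2})\qquad\text{in }B_r,\quad r\le1/4.
\end{equation}

\textbf{Step 2. Averaging.} Let $\alpha_r:=\fint_{B_r}w_1$. By \eqref{eq_repr} and \eqref{eq_w}, we have $|V|\le C'(w_1+r^{3/2})$ in $B_r$, where $C'$ depends on $V$ and $H$. Thus $\liminf_{r\to0}\alpha_r/r>0$, and we can fix $r$ so small that
\[
\fint_{B_r}(w_0+e^{c/\delta}w_2)\le2C\alpha_r,\qquad\Big|\fint_{B_r}V\Big|\le e^{-c/\delta}\alpha_r.
\]
Define
\[
\mu:=\frac1{\alpha_r}\fint_{B_r}\omega^x|_{S_1}\,dx,\qquad\Xi_0:=\frac1{\alpha_r}\fint_{B_r}G(x,\cdot)\,dx.
\]
Then $\mu$ is a probability measure on $S_1$ and $\int\Xi_0\le2C$. Averaging \eqref{eq_repr} over $B_r$ and dividing by $\alpha_r$, we get \eqref{eq_balance} with $\mu$ and $\Xi_0$ in place of $\psi$ and $\Xi$. Since $B_\delta(x)\subset\Omega_V$ for $x\in S_1$, formula \eqref{eq_mean} shows that the left-hand side does not change if we replace them with $\psi:=\varrho_\delta*\mu$ and $\Xi:=\Xi_0+\Gamma_\delta*\mu$.
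\end{proof}

\section{Selection of the load}\label{sec_selection}

In this section we construct a perturbation of size $\e\in(0,1)$ of a given load $f_0\in C^\infty(\overline D,\R^k)$. From here to the end of Subsection \ref{sub_main}, \emph{the constants $C$ and $c$ depend only on $d$ and $m$}. We set
\[
N:=m+1,\qquad s:=N+d+1,\qquad\theta:=\delta^{s+d+2},\qquad\rho_n:=\theta^n,
\]
where $\delta$ is a negative power of $2$. It will be required to be small finitely many times, always in terms of $d$ and $m$ only. We will use repeatedly that $e^{-c/\delta}$ is smaller than any fixed power of $\theta$ when $\delta$ is small. Note that $H^s(\R^d)\subset C^{N+1}(\R^d)$.

\subsection{Admissible perturbations}
Write each integer $n\ge1$ as $n=(d+1)l+j$, with $l\ge0$ and $1\le j\le d+1$. Let $\mathcal Q_n$ be the family of the open cubes contained in $D$ which are cells of the grid
\[
\rho_{(d+1)l}\Big(\mathbb Z^d+\frac{j}{d+1}(1,\dots,1)\Big).
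\]
These cubes are disjoint and have side $\theta^{-j}\rho_n$.

\begin{lemma}\label{lemma_cover}
Let $y\in D$. For every large $l$ there are $n=(d+1)l+j$, with $1\le j\le d+1$, and $Q\in\mathcal Q_n$ such that $B_{4\rho_n}(y)\subset Q$.
\end{lemma}

\begin{proof}
Let $\ell:=\rho_{(d+1)l}$. For each of the $d$ coordinates $y_i$, at most one of the $d+1$ values of $j$ satisfies $\dist(y_i/\ell-j/(d+1),\mathbb Z)<1/(2d+2)$. So for some $j$ the point $y$ has distance at least $\ell/(2d+2)\ge4\theta\ell\ge4\rho_n$ from all the faces of the grid.
\end{proof}

Let $Q^j:=(0,\theta^{-j})^d$, and give $H^s_0(Q^j)$ the norm of $H^s(\R^d)$. By the Rellich theorem there are an integer $L$ and maps $\phi^j:\R^d\to\R^L$, $1\le j\le d+1$, whose components are orthonormal in $H_0^s(Q^j)$ and have the following property. For every $\varphi\in C_c^\infty(Q^j)$ there is $a\in\R^L$ with
\begin{equation}\label{eq_approx}
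|a|\le\|\varphi\|_{H^s},\qquad\|\varphi-a\cdot\phi^j\|_{H^s}\le e^{-1/\delta}\|\varphi\|_{H^{s+1}}.
\end{equation}
The number $L$ depends only on $d$, $m$ and $\delta$. We define
\[
k_0:=L+1
\]
and we assume that $k\ge k_0$.

For $Q=x_Q+\rho_nQ^j\in\mathcal Q_n$ put $\phi^Q(x):=\phi^j((x-x_Q)/\rho_n)$. Let $\mathcal F$ be the set of all functions of the form
\[
F=\sum_{n\ge1}F_n,\qquad F_n:=\e\rho_n^N\sum_{Q\in\mathcal Q_n}O_Q^T\phi^Q,
\]
where the $O_Q$ are $L\times k$ matrices of operator norm at most one. For $\sigma\in\R^k$ we have $\|(O_Q\sigma)\cdot\phi^j\|_{H^s}\le|\sigma|$. Since the cubes of $\mathcal Q_n$ are disjoint, the Sobolev embedding in $\R^d$ gives
\begin{equation}\label{eq_Fn}
\|D^iF_n\|_{L^\infty}\le C\e\rho_n^{N-i}\qquad\text{for }0\le i\le N+1.
\end{equation}
We stress that $C$ does not depend on $\delta$, $L$ or $k$. In particular, $\mathcal F$ is a compact subset of $C^m(\overline D,\R^k)$ contained in the ball of radius $C\e$.

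\subsection{Optimal pairs}
We call $(F,U)$ an \emph{optimal pair} if it minimizes $J_{f_0+F}(U)$ among all $F\in\mathcal F$ and $U\in g+H^1_0(D,\R^k)$. Optimal pairs exist, since $\mathcal E$ is continuous and $\mathcal F$ is compact. (Worst-case loads of this kind appear, for a different purpose, in \cite{BBV}.)

For $Q\in\mathcal Q_n$ define the $L\times k$ \emph{moment matrix}
\[
M_Q(W):=\frac1{\e\rho_n^{N+2+d}}\int_Q\phi^Q\,W^T\,dx.
\]
With $\gamma_n:=\e^2\rho_n^{2N+2+d}$ we have
\[
\int_DF\cdot W=\sum_n\sum_{Q\in\mathcal Q_n}\gamma_n\Tr\big(O_QM_Q(W)^T\big).
\]
Let $(F,U)$ be an optimal pair. Among the matrices $O$ of norm at most one, $\Tr(OM_Q(U)^T)$ is maximized by a polar factor of $M_Q(U)$. Replacing every $O_Q$ with such a factor gives an optimal pair with the same function $U$. So we may and will assume that, for all $Q$,
\begin{equation}\label{eq_polar}
M_Q(U)=P_QO_Q,\qquad O_QO_Q^T=I_L,\qquad P_Q=P_Q^T\ge0.
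\end{equation}

Set $f:=f_0+F$. Given $y\in D$, we use the rescalings
\[
V_\rho(x):=\frac{U(y+\rho x)}{\e\rho^{N+2}},\qquad H_\rho(x):=\frac{f(y+\rho x)}{\e\rho^N},
\]
which satisfy $-\Delta V_\rho=H_\rho$ in $\Omega_{V_\rho}$. When a cube $Q\in\mathcal Q_n$ containing $y$ is fixed, we write
\begin{equation}\label{eq_notation}
V:=V_{\rho_n},\qquad H:=H_{\rho_n},\qquad Q^*:=\frac{Q-y}{\rho_n},\qquad\phi:=\phi^Q(y+\rho_n\,\cdot),
\end{equation}
and we drop the index $Q$ from the matrices. Thus $M=PO=\int_{Q^*}\phi\,V^T$.

\begin{lemma}[Second order condition]\label{lemma_second}
For every $a\in\R^L$ and every $\zeta\in C_c^\infty(Q^*\cap\Omega_V)$,
\[
a\cdot Pa\ge2\int(a\cdot\phi)\,\zeta-\int|\nabla\zeta|^2.
\]
\end{lemma}

\begin{proof}
Since $k>L$, there is a unit vector $\sigma_0\in\R^k$ with $O\sigma_0=0$. Let $U_t$ be the function whose rescaling is $V+t\zeta\sigma_0$. Then $\Omega_{U_t}\subset\Omega_U$ and, by the equation for $U$,
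\[
J_f(U_t)\le J_f(U)+\gamma_nt^2\int|\nabla\zeta|^2.
\]
The moment matrix of $U_t$ in $Q$ is $M_t=PO+t\beta\sigma_0^T$, where $\beta:=\int\zeta\phi$. Let $F^t$ be obtained from $F$ by replacing the single matrix $O$ with
\[
O_t:=(I_L+t^2aa^T)^{-1/2}(O+ta\sigma_0^T).
\]
We have $O_tO_t^T=I_L$, so $F^t\in\mathcal F$. Moreover $\Tr(OM_t^T)=\Tr P$ and
\[
\Tr(O_tM_t^T)=\Tr\big[(I_L+t^2aa^T)^{-1/2}(P+t^2a\beta^T)\big]=\Tr P+t^2\Big(a\cdot\beta-\frac12a\cdot Pa\Big)+o(t^2).
\]
The claim follows, because optimality gives
\[
0\le J_{f_0+F^t}(U_t)-J_f(U)\le\gamma_nt^2\Big(\int|\nabla\zeta|^2-2a\cdot\beta+a\cdot Pa\Big)+o(t^2).\qedhere
\]
\end{proof}

\section{A doubling inequality}\label{sec_doubling}

In this section $(F,U)$ is an optimal pair satisfying \eqref{eq_polar}, and $y\in\Sing_2(\partial\Omega_U)$. We show that at infinitely many scales the moments control all the combinations $\sigma\cdot V$. The scale below which our estimates hold may depend on all the data, but the constants do not. We first describe the load at small scales.

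\begin{lemma}\label{lemma_load}
For every small $\rho$ there is an $\R^k$-valued polynomial $p$ of degree at most $N$ with $|H_\rho-p|\le C$ in $B_4$. If $\rho=\rho_n$ and $B_{4\rho_n}(y)\subset Q\in\mathcal Q_n$, then
\begin{equation}\label{eq_load}
|H-O^T\phi-p|\le C\theta\qquad\text{in }B_4.
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be the rescaled Taylor polynomial of degree $N$ at $y$ of $f_0+\sum_{\rho_i>\rho}F_i$. By \eqref{eq_Fn}, the contribution of $F_i$ to $H_\rho-p$ is at most $C\rho/\rho_i$ if $\rho_i>\rho$, and at most $C(\rho_i/\rho)^N$ if $\rho_i\le\rho$. The contribution of $f_0$ tends to zero with $\rho$. Summing gives the first claim. If $\rho=\rho_n$, the term $i=n$ is exactly $O^T\phi$, and the others add up to at most $C\theta$.
\end{proof}

Consider the positive definite quadratic forms on $\R^k$
\[
q_\rho(\sigma):=|\sigma|^2+\int_{B_1}(\sigma\cdot V_\rho)^2\,dx.
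\]

\begin{lemma}\label{lemma_interior}
For every small $\rho$ and every $\sigma\in\R^k$, the function $v:=\sigma\cdot V_\rho$ satisfies
\[
\sup_{B_{1/2}}v^2+\int_{B_{1/2}}|\nabla v|^2\le Cq_\rho(\sigma).
\]
\end{lemma}

\begin{proof}
By Corollary \ref{cor_flat}, the set $\Omega_{V_\rho}\cap B_1$ contains a ball $B'$ of radius $1/4$. With $p$ as in Lemma \ref{lemma_load}, the equation gives
\[
\Big|\int(\sigma\cdot p)\,\varphi\Big|\le Cq_\rho(\sigma)^{1/2}\|\varphi\|_{C^2}\qquad\text{for all }\varphi\in C_c^\infty(B').
\]
All norms on the scalar polynomials of degree at most $N$ are equivalent. Hence $|\sigma\cdot p|$, and then $|\sigma\cdot H_\rho|$, are bounded in $B_1$ by $Cq_\rho(\sigma)^{1/2}$. Since $\{v\ne0\}\subset\Omega_{V_\rho}$, it follows that $\Delta|v|\ge-Cq_\rho(\sigma)^{1/2}$ in $B_1$. The mean value and Caccioppoli inequalities conclude the proof.
\end{proof}

\begin{proposition}\label{prop_doubling}
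There are arbitrarily large $n$ and cubes $Q\in\mathcal Q_n$ with $B_{4\rho_n}(y)\subset Q$ such that, in the notation \eqref{eq_notation},
\begin{equation}\label{eq_doubling}
\sup_{Q^*}|\sigma\cdot V|\le\theta^{-C}\big(|M\sigma|+|\sigma|\big)\qquad\text{for every }\sigma\in\R^k.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. Growth of the determinant.} Let $\sigma_1,\dots,\sigma_k$ be orthonormal for $q_\rho$ and orthogonal for $q_{\rho/2}$, and let $\lambda_i:=q_{\rho/2}(\sigma_i)$. By Lemma \ref{lemma_interior}, for $x\in B_{1/2}$,
\[
\sum_{i=1}^k(\sigma_i\cdot V_\rho(x))^2=\max_{q_\rho(\sigma)=1}(\sigma\cdot V_\rho(x))^2\le C.
\]
Since $q_{\rho/2}(\sigma)\le q_\rho(\sigma)+C\int_{B_{1/2}}(\sigma\cdot V_\rho)^2$, we get $\sum_i(\log\lambda_i)^+\le\sum_i(\lambda_i-1)^+\le C$. Setting $\mathcal D(\rho):=\sum_i(\log\lambda_i)^-\ge0$, we have
\[
\log\det q_{\rho/2}-\log\det q_\rho\le C-\mathcal D(\rho),\qquad q_\rho\le e^{\mathcal D(\rho)}q_{\rho/2}.
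\]
As $\det q_\rho\ge1$, summing over the dyadic scales from some fixed $i_0$ on gives
\begin{equation}\label{eq_average}
\limsup_{I\to\infty}\frac1I\sum_{i=i_0}^I\mathcal D(2^{-i})\le C.
\end{equation}

\textbf{Step 2. Choice of the scale.} Let $R:=\theta^{-d-2}$. For every large $l$ take $n=n(l)$ and $Q$ from Lemma \ref{lemma_cover}. Each positive number lies in at most two of the intervals $(\rho_{n(l)},R\rho_{n(l)}]$, and $\log_2(1/\rho_{n(l)})\le(d+1)(l+1)\log_2(1/\theta)$. By \eqref{eq_average}, for infinitely many $l$ the sum of $\mathcal D$ over the dyadic scales of the $l$-th interval is at most $C\log(1/\theta)$. For these $l$ we have
\[
q_{R\rho_n}\le\theta^{-C}q_{\rho_n}.
\]
Let $v:=\sigma\cdot V$. Since $Q^*\subset B_{R/2}$, Lemma \ref{lemma_interior} at the scale $R\rho_n$ gives
\begin{equation}\label{eq_S}
S:=\sup_{Q^*}|v|+\|\nabla v\|_{L^2(Q^*)}\le T\big(\|v\|_{L^2(B_1)}+|\sigma|\big),\qquad T=\theta^{-C}.
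\end{equation}

\textbf{Step 3. From the $L^2$ norm to the moments.} Let $\tau:=1/(4T)$, so that $\|v-\varrho_\tau*v\|_{L^2(B_1)}\le S/(4T)$. For $x\in B_1$ we apply \eqref{eq_approx}, translated to $Q^*$, to $\varphi=\varrho_\tau(x-\cdot)$. Since $\int(a\cdot\phi)v=a\cdot M\sigma$ and $|Q^*|\le\theta^{-C}$, we find
\[
|(\varrho_\tau*v)(x)|\le\theta^{-C}\big(|M\sigma|+e^{-1/\delta}S\big).
\]
Inserting both estimates in \eqref{eq_S}, we obtain
\[
S\le\Big(\frac14+\theta^{-C}e^{-1/\delta}\Big)S+\theta^{-C}\big(|M\sigma|+|\sigma|\big).
\]
For small $\delta$ the first term can be absorbed, and \eqref{eq_doubling} follows.
\end{proof}

\section{Generic regularity}\label{sec_proof}

\subsection{Absence of two-phase points}\label{sub_main}
We now combine the results of the last three sections.

\begin{proposition}\label{prop_empty}
If $\delta=\delta(d,m)$ is small enough, then $\Sing_2(\partial\Omega_U)=\emptyset$ for every optimal pair $(F,U)$.
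\end{proposition}

\begin{proof}
Assume \eqref{eq_polar} and suppose that $y\in\Sing_2(\partial\Omega_U)$. Take $n$ and $Q$ as in Proposition \ref{prop_doubling}. By Corollary \ref{cor_flat}, if $n$ is large, $V$ satisfies the assumptions of Proposition \ref{prop_balance} in suitable orthonormal coordinates. Let $\psi$ and $\Xi$ be the functions given there.

\textbf{Step 1. A relation between the moments.} We first remove the polynomial part of the load. The moments of $\Xi$ up to order $N$ are bounded by $C$. So there is $\chi\in C_c^\infty(B_{1/2}(2e_d))$, with $\|\chi\|_{C^{s+3}}\le C$, such that $\Xi+\chi$ is orthogonal to all polynomials of degree at most $N$. Set
\[
\widetilde\psi:=\psi+\Delta\chi,\qquad\widetilde\Xi:=\Xi+\chi.
\]
The support of $\chi$ lies in $\Omega_V$, so $\int V\Delta\chi+\int\chi H=0$. Hence \eqref{eq_balance} also holds for $\widetilde\psi$ and $\widetilde\Xi$.

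Let $a\in\R^L$ be associated with $\widetilde\psi$ by \eqref{eq_approx}, and let $b:=\int\widetilde\Xi\,\phi\in\R^L$. Then
\begin{equation}\label{eq_a}
|a|\le C\delta^{-s-d},\qquad\|\widetilde\psi-a\cdot\phi\|_{H^s}\le C\delta^{-s-d-1}e^{-1/\delta}.
\end{equation}
By \eqref{eq_doubling} and \eqref{eq_load}, for every $\sigma\in\R^k$,
\begin{align*}
\Big|\int\widetilde\psi\,\sigma\cdot V-a\cdot M\sigma\Big|&\le\theta^{-C}e^{-1/\delta}\big(|M\sigma|+|\sigma|\big),\\
\Big|\int\widetilde\Xi\,\sigma\cdot H-b\cdot O\sigma\Big|&\le C\theta|\sigma|.
\end{align*}
We estimate the right-hand side of \eqref{eq_balance} by \eqref{eq_doubling} as well. For small $\delta$ we get
\[
|a\cdot M\sigma+b\cdot O\sigma|\le C\theta\big(|M\sigma|+|\sigma|\big).
\]
Choose $\sigma=O^T\xi$ with $\xi:=(I_L+P^2)^{-1}(Pa+b)$. By \eqref{eq_polar} the inequality becomes
\[
|\xi|^2+|P\xi|^2=(Pa+b)\cdot\xi\le C\theta\big(|P\xi|+|\xi|\big),
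\]
so that $|\xi|+|P\xi|\le C\theta$. The vector $a':=a-P\xi$ satisfies $Pa'+b=\xi$. By \eqref{eq_a} and the definition of $\theta$,
\begin{equation}\label{eq_upper}
a'\cdot Pa'+a'\cdot b\le C\theta\delta^{-s-d}=C\delta^2,\qquad\|\widetilde\psi-a'\cdot\phi\|_{L^\infty}\le C\theta.
\end{equation}

\textbf{Step 2. Lower bound.} Take $\zeta_1\in C_c^\infty(B_{3/2}\cap\{|x_d|>\delta\})$ with $0\le\zeta_1\le1$, $\zeta_1=1$ on the support of $\psi$, and $\int|\nabla\zeta_1|^2\le C_0/\delta$, where $C_0$ is dimensional. Let $\lambda:=\delta/C_0$ and $\zeta:=\lambda\zeta_1-\chi$. By Lemma \ref{lemma_second} and the second estimate in \eqref{eq_upper},
\[
a'\cdot Pa'+a'\cdot b\ge\int(a'\cdot\phi)(2\zeta+\widetilde\Xi)-\int|\nabla\zeta|^2\ge\int\widetilde\psi\,(2\zeta+\widetilde\Xi)-\int|\nabla\zeta|^2-C\theta.
\]
The support of $\chi$ is disjoint from those of $\psi$, $\Xi$ and $\zeta_1$. Since $\psi,\Xi\ge0$ and $\int\psi=1$, we have
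\[
\int\widetilde\psi\,(2\zeta+\widetilde\Xi)=2\lambda+\int\psi\,\Xi-\int\chi\Delta\chi\ge2\lambda+\int|\nabla\chi|^2,
\]
while $\int|\nabla\zeta|^2\le\lambda+\int|\nabla\chi|^2$. Therefore
\[
a'\cdot Pa'+a'\cdot b\ge\delta/C_0-C\theta,
\]
which contradicts \eqref{eq_upper} when $\delta$ is small.
\end{proof}

None of the smallness conditions on $\delta$ involves $L$ or $k$. We can therefore fix $\delta$ first, and then $L$ and $k_0=L+1$, in terms of $d$ and $m$ only.

\begin{proof}[\textbf{Proof of Theorem \ref{theo_main}}]
The set in (i) is open by Proposition \ref{prop_basic}\,(iii). To prove that it is dense, take $f_0\in C^\infty(\overline D,\R^k)$ and $\e\in(0,1)$, and let $F$ minimize $\mathcal E(f_0+F)$ over $\mathcal F$. Then $\|F\|_{C^m}\le C\e$. For every minimizer $U$ of $J_{f_0+F}$ the pair $(F,U)$ is optimal, so $U$ has no two-phase points by Proposition \ref{prop_empty}. Since smooth loads are dense in $C^m(\overline D,\R^k)$, this proves (i).

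Exhausting $D$ by compact sets, we obtain a residual set of loads for which no minimizer has two-phase points. Finally, $\mathcal E$ is concave and continuous on the separable Banach space $C^m(\overline D,\R^k)$. By Mazur's theorem \cite{Ph} it is G\^ateaux differentiable on a residual set. Every minimizer $U$ of $J_f$ defines a supergradient $\varphi\mapsto-2\int_D\varphi\cdot U$ of $\mathcal E$ at $f$, so on this set the minimizer is unique.
\end{proof}

\subsection{The remaining free boundary}
It remains to check that the one-phase theory of \cite{MTV17,MTV20} tolerates a load. We reduce this to the following theorem of De Silva \cite{DeS}. Let $u\ge0$ be a viscosity solution of a one-phase problem with bounded continuous right-hand side and boundary condition $|\nabla u|=q$, where $q$ is positive and H\"older continuous. Then $\partial\{u>0\}$ is a $C^{1,\alpha}$ graph near any point around which $u$ is sufficiently flat at a sufficiently small scale.

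\begin{proof}[\textbf{Proof of Corollary \ref{cor_reg}}]
\textbf{Step 1. Blow-ups.} There is $c>0$ such that a minimizer with zero load and $|U|\le c$ in $B_1$ vanishes in $B_{1/2}$ (see \cite[Section 2]{MTV20}). By compactness, for our $U$ and small $r$, the bound $\sup_{B_r(x)}|U|\le cr$ implies the same bound at the scale $r/2$, and so $U(x)=0$. Thus $U$ is non-degenerate.

We use the classification of the nonzero homogeneous minimizers in \cite[Section 2]{MTV20}. They are the linear maps, the half-plane solutions $\sqrt\Lambda\,\xi(x\cdot\nu)^+$ with $|\xi|=|\nu|=1$, and the maps $\xi u_0$ with $u_0$ a singular minimizing cone of the Alt--Caffarelli functional. In the last case the density exceeds $1/2$ by a dimensional amount. Hence $\Reg(\partial\Omega_U)$ is relatively open, and $\Sing_1(\partial\Omega_U)$ is empty if $d<d^*$. The dimension reduction of \cite[Section 5.5]{MTV17} uses only this classification, non-degeneracy, compactness and the Weiss formula. It gives $\dim_{\mathcal H}\Sing_1(\partial\Omega_U)\le d-d^*$.

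Now let $x_0\in\Reg(\partial\Omega_U)$. If $y\in\partial\Omega_U$ tends to $x_0$ and $r\to0$, any limit of $U_{y,r}$ has Weiss energy at most $\Lambda|B_1|/2$ at all scales, so it is a half-plane solution. Thus, for $y$ near $x_0$ and $r$ small, $U_{y,r}$ is as close as we wish in $B_4$ to a half-plane solution with some normal $\nu$, and its free boundary is close to $\nu^\perp$.

\textbf{Step 2. Boundary Harnack inequality.} We apply Lemma \ref{lemma_pos} at the free boundary point nearest to a given point of $B_{1/2}$. This gives dimensional constants $c_1,\kappa_1>0$ such that every $z=\sigma\cdot U_{y,r}$ with $|\Delta z|\le\kappa_1$ in $\Omega_{U_{y,r}}\cap B_2$ satisfies
\begin{equation}\label{eq_P}
z\ge-\kappa_1\text{ in }B_2,\quad z\ge1\text{ in }B_2\cap\{x\cdot\nu\ge c_1\}\quad\Longrightarrow\quad z\ge0\text{ in }B_{1/2}.
\end{equation}
Let $\xi$ be the direction of the half-plane solution close to $U_{x_0,r}$ for a fixed small $r$, and put $u:=\xi\cdot U$. Using \eqref{eq_P} with $\sigma=C(2\xi-e)$, for all unit vectors $e$, we get $|U|\le2u$ near $x_0$.

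Let $v$ be a component of $U$. Let $a$ and $a+\omega$ be the infimum and the supremum of $v/u$ in $\Omega_U\cap B_{4r}(y)$, and suppose that $\omega\ge r^{1/2}$. The functions $(v-au)/\omega$ and $u-(v-au)/\omega$ are nonnegative in this ball. After rescaling, their Laplacians are $O(r^{1/2})$, and one of them, which we call $z$, is at least $c$ at the point $\nu$. By the Harnack inequality, \eqref{eq_P} applies to $C(z-c'u_{y,r})$ for suitable $C,c'>0$. Therefore
\[
\osc_{\Omega_U\cap B_{r/2}(y)}\frac vu\le\max\Big\{(1-c')\osc_{\Omega_U\cap B_{4r}(y)}\frac vu,\ r^{1/2}\Big\}.
\]
So $q:=\sqrt\Lambda\,u/|U|$ has positive H\"older continuous boundary values near $x_0$. Every blow-up of $u$ at $y$ has the form $q(y)(x\cdot\nu)^+$, hence $|\nabla u|=q$ on the free boundary in the viscosity sense. De Silva's theorem concludes the proof.
\end{proof}

\section{Nodal points}\label{sec_nodal}

In this last section we prove Theorem \ref{theo_nodal}. If $\{U=0\}$ is negligible in a ball, then by minimality $-\Delta U=f$ in the whole ball.

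\begin{proof}[\textbf{Proof of Theorem \ref{theo_nodal}}]
(i) Let $B_{2r}(x_0)\Subset D$ and let $\pi:\R^d\to\R^k$ be the projection on the first $k$ coordinates. Take $\varphi\in C_c^\infty(D,\R^k)$ with $\varphi(x)=\pi(x-x_0)$ in $B_{2r}(x_0)$. For $\lambda>0$, consider the open set of loads defined by $\|f+\lambda\Delta\varphi\|_{L^\infty}<1$. Comparing a minimizer $U$ with the solution of $-\Delta h=f$ with boundary datum $g$, we see that $\|U-\lambda\varphi\|_{H^1(D)}\le C$, with $C$ independent of $\lambda$.

Hence at every $x\in B_r(x_0)$ the quantities in \eqref{eq_excess} satisfy $E_r\le C$ and $|A_r|\ge\lambda-C$, and $|f|\le1$ in $B_r(x)$. For large $\lambda$, iterating \eqref{eq_excess} shows that $|A|$ stays large and $E$ tends to zero. So $\mu_{t^ir}\to0$ at every such $x$, and $\{U=0\}$ is negligible in $B_r(x_0)$. Then $-\Delta U=f$ there, and $|U-\lambda\varphi|\le C$ in $B_{r/2}(x_0)$. For large $\lambda$, Brouwer's theorem gives a zero of $U$ in this ball, which is a nodal point.

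(ii) Fix $B=B_{3r}(x_0)\Subset D$. Let $\mathcal U_f$ be the set of minimizers of $J_f$ which solve $-\Delta U=f$ in $B$, and let $\mathcal B$ be the set of loads for which some $U\in\mathcal U_f$ vanishes at a point of $\overline B_r(x_0)$. By compactness $\mathcal B$ is closed. Countably many such balls detect all nodal points, so it is enough to show that $\mathcal B$ has empty interior.

Fix $f_0$, and let $X$ be the centred Gaussian random load with Cameron--Martin space $H^{s'}(D,\R^k)$, where $s'$ is so large that $X\in C^m(\overline D,\R^k)$ almost surely. Given $x\in\overline B_r(x_0)$, we can write $X=X'+\varrho_r(\cdot-x)Z$, where $Z\in\R^k$ is a nondegenerate Gaussian vector independent of $X'$, whose law does not depend on $x$.

Fix $X'$. Let $f$ and $\tilde f$ be the loads $f_0+X$ corresponding to two values $t$ and $\tilde t$ of $Z$, and let $U\in\mathcal U_f$ and $\widetilde U\in\mathcal U_{\tilde f}$. Adding the two minimality inequalities gives $\int(f-\tilde f)\cdot(U-\widetilde U)\ge0$. Together with \eqref{eq_mean}, this yields
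\[
(t-\tilde t)\cdot\big(U(x)-\widetilde U(x)\big)\ge|t-\tilde t|^2\int\Gamma_r\varrho_r.
\]
So the values of $t$ for which some $U\in\mathcal U_f$ has $|U(x)|\le\tau$ form a set of diameter at most $C\tau$. This event therefore has probability at most $C\tau^k$.

When $\|X\|_{C^m}\le1$ the minimizers are uniformly Lipschitz in $B$. Summing over a $\tau$-net of $\overline B_r(x_0)$, we find
\[
\mathbb P\big(f_0+X\in\mathcal B,\ \|X\|_{C^m}\le1\big)\le C\tau^{k-d}\to0\qquad\text{as }\tau\to0.
\]
Every ball of $C^m(\overline D,\R^k)$ centred at $0$ has positive probability, so $f_0$ is not an interior point of $\mathcal B$.
\end{proof}

\end{document}
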